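\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\m}{\mathfrak{m}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Loss of uniqueness and infinite dimensional attractors]{Loss of uniqueness and infinite dimensional attractors for multicomponent reactive flows with Stefan-Maxwell diffusion}
\author{Claude}
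\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a reactive mixture with Stefan-Maxwell diffusion in a channel fed by two streams of different constant compositions. For four species, and for an open set of constant diffusion coefficients, molecular masses and inlet compositions, we show that a weighted integral of the mass fractions can be prescribed as an arbitrary small function of time. Hence solutions can branch at every instant, and the attractor has infinite dimension. The solutions are uniformly positive, and they are singular only at the point where the two streams meet.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Two things are expected of a model of combustion once it is known to have solutions. The present state of the mixture should determine its future, and the permanent regime should have finitely many degrees of freedom. When all the binary diffusion coefficients are equal the equations are semilinear, and in space dimension two both questions belong to the classical theory of dissipative systems; see \cite{MMT93}, \cite{Tem97}.

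When the coefficients depend on the pair of species, the fluxes are given by the Stefan-Maxwell equations and the system is quasilinear and strongly coupled. Marion and Temam \cite{MT15} proved that it has global weak solutions for a premixed flame in a channel, and they postponed the question of uniqueness. In this article we study their equations in the usual configuration of a diffusion flame \cite{BS28}, where two streams enter the channel side by side. We show that both expectations can fail.

More precisely, we exhibit mixtures of four species for which the solutions depend on an arbitrary function of time, although the equations and the boundary data are independent of time. It follows that:

- the initial value problem has infinitely many solutions, and each of those that we construct can branch again at any later time;

- there is a continuum of steady states, and there are periodic solutions of every period;

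- the attractor contains balls of every dimension.

\noindent The compositions of the two streams can be as close as we wish, and no reaction is needed.

The mechanism is the following. For a suitable scaling of the diffusion coefficients, the Stefan-Maxwell equations for four species reduce to the equations of convection in a porous medium. Two species form the fluid, and the other two, by diffusing against each other, supply the gravity. Near the junction of the streams the Rayleigh number is the same at all length scales. When it crosses a critical value, two local solutions of the linearized problem, which behave like $|x|^{\lambda}$ and $|x|^{-\lambda}$, turn into $|x|^{\pm i\kappa}$. Boundedness no longer excludes one of them, so that one boundary condition is missing at the junction. Most of the work consists in showing that this freedom survives in the nonlinear evolution problem, although the new modes do not decay.

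In Section \ref{s2} we state the problem and the results. In Section \ref{s3} we choose the mixture and study its one-dimensional steady profiles. We also show that, with three species of equal masses and distinct coefficients, pure diffusion has at most one steady state. In Section \ref{s4} we prove that the linearized problem becomes well-posed when one integral of the solution is prescribed. In Section \ref{s5} we solve the nonlinear problem and prove the main theorems. Section \ref{s6} concerns the coupling with the fluid and heat equations.

Concerning earlier work, global weak solutions are also constructed in \cite{JS13} and \cite{CJ15}. Weak-strong uniqueness is proved in \cite{HJT22}, \cite{GHJ26}, and partial regularity in \cite{BRZ22}. Bothe has recently obtained unique global strong solutions, with no-flux conditions, for three species \cite{Bot26b} and for additive coefficients \cite{Bot26a}. Non-uniqueness has been found in \cite{CJSY26}, \cite{EP26} for other, degenerate, cross-diffusion systems, and infinite dimensional attractors are known for porous medium equations \cite{EZ08}. Our system is uniformly parabolic.

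Several ingredients come from elsewhere. The critical Rayleigh number $12$ is that of Nield \cite{Nie68} for a porous layer with open boundaries. The need for an extra condition at an oscillating singularity is well known for linear problems \cite{Cas50}, \cite{BCC13}. That an unstable scale invariant solution can cause non-uniqueness is an idea found in \cite{Cor90} and \cite{JSv15}. We use weighted spaces as in \cite{Kon67}, and we treat $\log|x|$ as a reversible evolution variable in the spirit of \cite{Kir82}.

Our result has two limitations. First, the jump of the inlet composition is essential, and we do not decide either question for the premixed boundary condition of \cite{MT15}. Second, the diffusion coefficients in our examples are large and widely separated; we do not claim that they are those of an actual gas.

\section{The Equations and the Main Results}\label{s2}

\subsection{Description of the problem}
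Let $\Omega=(-\ell,\ell)\times(0,h)$. The inlet $\Gamma_0=\{x_2=0\}$ is divided by the origin into $\Gamma_0^\pm=\Gamma_0\cap\{\pm x_1>0\}$, and $\Gamma_1$ is the rest of $\partial\Omega$. The mass fractions $Y=(Y_1,\dots,Y_N)$ satisfy $Y_i\ge0$, $\sum_iY_i=1$ and
\begin{equation}\label{e2.1}
\frac{\partial Y_i}{\partial t}+\bv\cdot\nabla Y_i+\nabla\cdot\bF_i=\omega_i(\theta,Y),\qquad 1\le i\le N.
\end{equation}
The fluxes $\bF_i=Y_i\mathbf V_i$ are given by the Stefan-Maxwell equations
\begin{equation}\label{e2.2}
\nabla X_i=\sum_{j\ne i}d_{ij}X_iX_j(\mathbf V_j-\mathbf V_i),\qquad \sum_i\bF_i=0,\qquad X_i=\frac{Y_i/M_i}{\sum_jY_j/M_j}.
\end{equation}
Here the $M_i>0$ are the molecular masses, and the constants $d_{ij}=d_{ji}>0$ are inversely proportional to the binary diffusion coefficients. By \cite[Theorem 3.1]{MT15}, these equations determine the $\bF_i$ as linear functions of $\nabla Y$. The coefficients are rational, hence smooth, in $Y$ and in the parameters. The boundary conditions are
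\begin{equation}\label{e2.3}
Y=Y^\pm\ \text{ on }\Gamma_0^\pm,\qquad \bF_i\cdot n=0\ \text{ on }\Gamma_1,
\end{equation}
where $Y^+$ and $Y^-$ are constant, $Y_i^\pm>0$ and $\sum_iY_i^\pm=1$.

Until Section \ref{s6}, the velocity $\bv$ and the temperature $\theta$ are given and independent of time. We assume that
\begin{equation}\label{e2.4}
\bv\ \text{ and }\ (x,Y)\mapsto\omega_i(\theta(x),Y)\ \text{ are }C^\infty\text{ for }x\in\overline\Omega,\qquad \operatorname{div}\bv=0,\qquad\sum_i\omega_i=0.
\end{equation}

If $Y^+\ne Y^-$, no function in $H^1(\Omega)$ satisfies \eqref{e2.3}, whatever the diffusion law. We therefore call \emph{solution} on a time interval $J$ a function $Y\in C(J;L^2(\Omega)^N)$ with $Y_i\ge0$ and $\sum_iY_i=1$, such that
\[
\nabla Y\in L^1_{loc}(J;L^1(\Omega)),\qquad |x|\nabla Y\in L^2_{loc}(J;L^2(\Omega)),\qquad Y=Y^\pm\text{ on }\Gamma_0^\pm,
\]
and such that, for all $z\in C^\infty(\overline\Omega)$ vanishing on $\Gamma_0$,
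\begin{equation}\label{e2.5}
\frac{d}{dt}\int_\Omega Y_iz\,dx+\int_\Omega(\bv\cdot\nabla Y_i)z\,dx-\int_\Omega\bF_i\cdot\nabla z\,dx=\int_\Omega\omega_iz\,dx.
\end{equation}
A solution is \emph{complete} if $J=\R$. As is usual in the absence of uniqueness, we call \emph{attractor} the set
\[
\mathcal A=\{Y(0):\ Y\text{ is a complete solution}\}\subset L^2(\Omega)^N.
\]
It is contained in every closed set which attracts all the solutions uniformly.

Finally, let $\phi$ be the bounded harmonic function in $\Omega$ with $\phi=\pm\frac12$ on $\Gamma_0^\pm$ and $\partial\phi/\partial n=0$ on $\Gamma_1$. We set $g_0=\frac14-\phi^2$.

\subsection{Non-uniqueness and dimension results}
We write $\|\beta\|_{C^2}=\sup_\R(|\beta|+|\beta'|+|\beta''|)$.

\begin{thm}\label{t2.1}
Let $N=4$ and assume \eqref{e2.4}. There is an open set $\mathcal O$ of parameters $(M_i,d_{ij},Y^\pm)$, which contains points with equal masses and with $|Y^+-Y^-|$ arbitrarily small, such that the following holds at each point of $\mathcal O$.

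There exist $m_0\in\R$ and $\varrho_0>0$ such that to every $\beta\in C^2(\R)$ with $\|\beta\|_{C^2}<\varrho_0$ there corresponds a complete solution $Y^\beta$ of \eqref{e2.1}-\eqref{e2.3} with
\begin{equation}\label{e2.6}
\int_\Omega\big(Y_1^\beta-Y_2^\beta\big)(x,t)\,g_0(x)\,dx=m_0+\beta(t)\qquad\text{for all }t\in\R.
\end{equation}
Furthermore:

\noindent(i) $Y_i^\beta\ge1/8$, $\nabla Y^\beta\in L^\infty(\R;L^q(\Omega))$ for $q<2$, and $Y^\beta\in H^1_{loc}(\R;H^2(\Omega\cap\{|x|>\rho\}))$ for all $\rho>0$.

\noindent(ii) If $\beta=\tilde\beta$ for $t\le t_0$, then $Y^\beta=Y^{\tilde\beta}$ for $t\le t_0$.

\noindent(iii) The map $\beta\mapsto Y^\beta$ commutes with translations in time. In particular $Y^\beta$ is steady if $\beta$ is constant, and periodic if $\beta$ is periodic.
\end{thm}

We denote by $\overline Y$ the steady solution corresponding to $\beta=0$.

\begin{thm}\label{t2.2}
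Let the parameters belong to $\mathcal O$.

\noindent(i) Problem \eqref{e2.1}-\eqref{e2.3} has uncountably many global solutions with initial value $Y^\beta(t_0)$, for any $\beta$ as above and any $t_0$. The same is true for the initial value $\overline Y+\tau y$, where $y\in C_c^\infty(\Omega)^4$ is arbitrary with $\sum_iy_i=0$, and $|\tau|$ is small enough.

\noindent(ii) The attractor $\mathcal A$ contains homeomorphic images of closed balls of every finite dimension. Hence its topological, Hausdorff and fractal dimensions in $L^2(\Omega)^4$ are infinite.
\end{thm}

\begin{rem}\label{r2.1}
These results are not due to the class of solutions alone. If all the $M_i$ are equal and $d_{ij}=d$, then $\bF_i=-d^{-1}\nabla Y_i$. Let $y$ be the difference of two solutions. We multiply its equation by $\zeta_n^2y$, where $\zeta_n$ vanishes near the origin, $\zeta_n\to1$ and $\int_\Omega|\nabla\zeta_n|^2dx\to0$. Since $y$ is bounded, the usual energy inequality follows. Thus the solutions are unique, and $\mathcal A$ has at most one point if $d$ is small.
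\end{rem}

\section{The Stefan-Maxwell Equations and their Steady Profiles}\label{s3}

\subsection{The mixture}\label{ss3.1}
We first take equal masses, so that \eqref{e2.2} reads $-\nabla Y_i=\sum_jd_{ij}(Y_j\bF_i-Y_i\bF_j)$. For small $\eps>0$ and $\mu>0$ we set $\nu=\eps^3$ and
\begin{equation}\label{e3.1}
d_{12}=\mu(2+\nu),\qquad d_{34}=\mu\nu,\qquad d_{13}=d_{24}=\tfrac32\mu\nu,\qquad d_{14}=d_{23}=\tfrac12\mu\nu.
\end{equation}
We write
\[
Y_{1,2}=\tfrac14(1+P\pm G),\quad Y_{3,4}=\tfrac14(1-P\pm S),\quad \mu\bF_{1,2}=\tfrac14(\mathbf u\pm\mathbf j),\quad\mu\bF_{3,4}=\tfrac14(-\mathbf u\pm\mathbf w).
\]
Sums and differences of the Stefan-Maxwell equations give
\begin{align*}
-\nabla G&=(1+P+\nu)\mathbf j-G\mathbf u+\tfrac\nu4\big(S\mathbf u-(1+P)\mathbf w\big),\\
-\nabla P&=\nu\big[\mathbf u+\tfrac14(S\mathbf j-G\mathbf w)\big],\\
-\nabla S&=\nu\big[\mathbf w-\tfrac14(G\mathbf u+(1-P)\mathbf j)\big].
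\end{align*}
We now introduce the unknown $U=(g,p,q)$ and the fluxes $\mathbf J=(\mathbf J_1,\mathbf J_2,\mathbf J_3)$ by
\[
G=\eps g,\quad P=\eps^3p,\quad S=4\eps^2q,\qquad\mathbf j=\eps\mathbf J_1,\quad\mathbf u=\mathbf J_2,\quad\mathbf w=4\eps^{-1}\mathbf J_3.
\]
Then
\begin{equation}\label{e3.2}
\begin{split}
-\nabla g&=\mathbf J_1-g\mathbf J_2+\eps^3(1+p)\mathbf J_1+\eps^4q\mathbf J_2-\eps(1+\eps^3p)\mathbf J_3,\\
-\nabla p&=\mathbf J_2-g\mathbf J_3+\eps^3q\mathbf J_1,\\
-\nabla q&=\mathbf J_3-\tfrac1{16}\eps^2\big(g\mathbf J_2+(1-\eps^3p)\mathbf J_1\big).
\end{split}
\end{equation}
Thus $\mathbf J=-A(U)\nabla U$. As $\eps\to0$, the matrix $A=A_\eps$ converges with all its derivatives, on bounded sets, to
\[
A_0(U)=\begin{pmatrix}1&-g&0\\0&1&-g\\0&0&1\end{pmatrix}^{-1}.
\]
We take $t/\mu$ as the new time variable, still denoted by $t$. Equations \eqref{e2.1} become
\begin{equation}\label{e3.3}
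\Lambda\frac{\partial U}{\partial t}+\mathcal F(U)+\mu R(x,U,\nabla U)=0,\qquad\mathcal F(U)=-\nabla\cdot(A(U)\nabla U),
\end{equation}
where $\Lambda=\operatorname{diag}(1,\nu,\nu)$ and $R$ is smooth, affine in $\nabla U$ and independent of $\mu$. The condition on $\Gamma_1$ is $\partial U/\partial n=0$. If, for fixed $\eps$, the $M_i$ and the $d_{ij}/\mu$ are slightly changed, the same change of unknowns leads to \eqref{e3.3} with a matrix $A$ close to $A_\eps$.

For $\eps=\mu=0$ we find the convection equations mentioned in the introduction:
\[
\partial_tg+\mathbf u\cdot\nabla g=\Delta g,\qquad\mathbf u=-\nabla p-g\nabla q,\qquad\operatorname{div}\mathbf u=0,\qquad\Delta q=0.
\]

\subsection{The steady profiles}\label{ss3.2}
Let $s$ be the harmonic conjugate of $\phi$ which vanishes on $\Gamma_1$, with the sign chosen so that $s<0$ in $\Omega$. Then $x\mapsto(s,\phi)$ maps $\Omega$ conformally onto the half-strip
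\[
\Sigma=(-\infty,0)\times I,\qquad I=(-\tfrac12,\tfrac12),
\]
and it sends the origin to $s=-\infty$. By Schwarz reflection, $s$ and $\phi$ are smooth on $\overline\Omega\setminus\{0\}$, and $e^{\pi(s+i\phi)}$ is a smooth coordinate near the origin. In particular $|x|$ is comparable to $e^{\pi s}$, and the derivatives of order $j\geq1$ of $s$ and $\phi$ are $O(|x|^{-j})$. Also $ds\,d\phi=|\nabla\phi|^2dx$, and $|\nabla\phi|$ is comparable to $1/|x|$ for $s\le-1$.

We call \emph{profile} a curve $\gamma:\overline I\to\R^3$ such that $A(\gamma)\gamma'$ is constant. Then $\mathcal F(\gamma(\phi))=0$, and the derivative of $\mathcal F$ at $\gamma(\phi)$ is
\begin{equation}\label{e3.4}
L=|\nabla\phi|^2A(\gamma)\big(-\partial_s^2+\cJ\big),\qquad\cJ W=-A(\gamma)^{-1}\big(A(\gamma)W'+(DA(\gamma)W)\gamma'\big)'.
\end{equation}
The operator $\cJ$ acts on $I$ with Dirichlet conditions, and it is equal to $-d^2/d\phi^2$ plus terms of lower order. For $A=A_0$ and $a>0$ we have the profile
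\[
\gamma_a(\phi)=\big(a\phi,\ -\tfrac12a^2\phi^2,\ a\phi\big),\qquad A_0(\gamma_a)\gamma_a'=(a,0,a),
\]
and the corresponding operator is
\begin{equation}\label{e3.5}
\cJ_a(g,p,q)=\big(-g''-a(p'+ag)-a^2\phi q',\ \ -(p'+ag)'-aq',\ \ -q''\big).
\end{equation}
We set $a_*=\sqrt{12}$, and we write $\gamma_*$, $\cJ_*$ when $a=a_*$. Throughout, $\|\cdot\|$ denotes the $L^2$ norm, on $I$ in this section and on $\Omega$ afterwards.

\begin{lem}\label{l3.1}
For $g\in H_0^1(I)$ with even part $g_e$ and mean $\langle g\rangle$, let $Tg(\phi)=a_*\int_0^\phi(\langle g\rangle-g_e)$. Then $Tg\in H_0^1(I)$ and
\[
\|(Tg)'+a_*g\|\le\|g'\|,\qquad\|Tg\|^2\le\tfrac13\|g\|^2.
\]
\end{lem}

\begin{proof}
The functions $Tg$ and $g_o=g-g_e$ vanish at $0$ and $\pm\frac12$, so they satisfy $2\pi\|u\|\le\|u'\|$. This gives $\|Tg\|^2\le3\pi^{-2}\|g\|^2$ and $12\|g_o\|^2\le\|g_o'\|^2$. Also $\langle g\rangle=-\int_I\phi g_e'$, whence $12|\langle g\rangle|^2\le\|g_e'\|^2$. It remains to note that $\|(Tg)'+a_*g\|^2=12|\langle g\rangle|^2+12\|g_o\|^2$.
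\end{proof}

\begin{lem}\label{l3.2}
The operator $\cJ_*$ has no negative eigenvalue, and $0$ is an algebraically simple eigenvalue, with eigenvector $(g_0,p_0,0)$, $p_0=-a_*\phi g_0/3$. For $a>a_*$ the operator $\cJ_a$ has a negative eigenvalue.
\end{lem}

\begin{proof}
Let $k\ge0$. The equation $(\cJ_a+k^2)(g,p,q)=0$ means that $q=0$, that $p$ achieves the minimum in
\[
Q_{a,k}(g)=\|g'\|^2+k^2\|g\|^2-\min_{p\in H_0^1(I)}\big(\|p'+ag\|^2+k^2\|p\|^2\big),
\]
and that $g$ is in the kernel of the Hermitian form $Q_{a,k}$. Taking $p=Tg$ we find $Q_{a_*,k}(g)\ge\frac23k^2\|g\|^2$, so $\cJ_*$ has no negative eigenvalue.

For $k=0$ the functions $p'+ag$ and $g''$ are constant, so that $g$ is a multiple of $g_0$. Since $p_0'+a_*g_0=a_*/6$ and $g_0''=-2$, the vector $(g_0,p_0,0)$ does belong to the kernel of $\cJ_*$. Integration by parts shows that
\begin{equation}\label{e3.6}
\int_I\cJ_*(g,p,0)\cdot(g_0,-p_0,0)\,d\phi=0
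\end{equation}
for all $g,p$ vanishing at $\pm\frac12$. A solution of $\cJ_*(g,p,q)=(g_0,p_0,0)$ would have $q=0$, and \eqref{e3.6} would give $\int_I(g_0^2-p_0^2)\,d\phi=0$. This is false since $p_0^2\le g_0^2/3$.

If $a>a_*$, then $Q_{a,0}(g_0)=\frac13-\frac{a^2}{36}<0$, while $Q_{a,k}$ is positive definite for $k\ge a$. Its lowest eigenvalue therefore vanishes for some $k>0$.
\end{proof}

If $|\Re z|\le\pi$ and $|z|$ is large, then
\begin{equation}\label{e3.7}
\Re\int_I(\cJ-z^2)W\cdot\overline W\,d\phi\ge\tfrac12\big(\|W'\|^2+|z|^2\|W\|^2\big).
\end{equation}
Since the spectrum is discrete, we can fix $\delta\in(0,\frac12)$ so small that $0$ is the only eigenvalue of $\cJ_*$ in
\[
\mathcal C_\delta=\{z^2:\ |\Re z|\le\pi\delta\}\supset(-\infty,0].
\]
We also require $\delta$ to be small enough for Lemma \ref{l4.1} below, which does not involve $A$.

Now let $(A,\gamma)$ be close to $(A_0,\gamma_*)$ in $C^2$, the matrices being compared on a fixed neighborhood of the range of $\gamma_*$. By \eqref{e3.7} and perturbation theory, $\cJ$ has exactly one eigenvalue in $\mathcal C_\delta$, and it is real and algebraically simple. We denote by $Z$ a real eigenvector. We say that $(A,\gamma)$ is \emph{supercritical} if this eigenvalue is negative. This is an open condition. By Lemma \ref{l3.2}, it holds for $(A_0,\gamma_a)$ when $a$ is slightly larger than $a_*$.

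\subsection{The three species case}\label{ss3.3}
The following result is not used later. It shows that the continuum of steady states in Theorem \ref{t2.1} has no counterpart for a generic ternary mixture with equal masses.

\begin{prop}\label{p3.1}
Let $N=3$, $\bv=0$ and $\omega_i=0$, with equal masses and pairwise distinct $d_{ij}$. Then, for any $Y^\pm$, problem \eqref{e2.1}-\eqref{e2.3} has at most one steady solution.
\end{prop}

\begin{proof}
We use the variables of \cite[Section 4]{Bot26b}, namely $\xi=\sum_i(d_{ij}+d_{ik})Y_i$ and $\Pi=\sum_id_{ij}d_{ik}Y_i$, where $\{i,j,k\}=\{1,2,3\}$. It is shown there that they are affine coordinates on the simplex, with fluxes $(\nabla\Pi-\xi\nabla\xi)/\Pi$ and $-\nabla\xi$ respectively. For a steady solution $\xi$ is thus bounded and harmonic, so it is the affine function of $\phi$ determined by $Y^\pm$. Then $\Delta\log\Pi=\partial_\phi(\xi\xi'/\Pi)$ in $\Sigma$.

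Let $w$ be the difference of the values of $\log\Pi$ for two solutions. It is bounded, vanishes for $\phi=\pm\frac12$, satisfies the Neumann condition at $s=0$, and solves $\Delta w+\partial_\phi(cw)=0$ with $c$ bounded. In particular $\nabla w$ is uniformly locally square integrable. We multiply by $\zeta w/(w^2+\eta^2)^{1/2}$, where $\zeta=e^{\tau s}(e^K-e^{K\phi})$ with $\tau,K>0$, and we let $\eta\to0$. After an integration by parts we obtain
\[
\int_\Sigma|w|\,(-\Delta\zeta+c\,\partial_\phi\zeta)\,ds\,d\phi+\int_{s=0}|w|\,\partial_s\zeta\,d\phi\le0.
\]
If $K>\sup|c|$ and $\tau$ is small, both factors of $|w|$ are positive. Hence $w=0$.
\end{proof}

\section{The Linearized System}\label{s4}

\subsection{Weighted spaces}
Let $r$ be a smooth positive function on $\overline\Omega\setminus\{0\}$, equal to $|x|$ near the origin and constant near $\Gamma_1$. For $\alpha\in\R$ we define spaces $H_\alpha$ and $V_\alpha$ of scalar or vector functions by the norms
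\[
\|f\|_{H_\alpha}=\|r^{1-\alpha}f\|,\qquad\|W\|_{V_\alpha}=\|r^{-1-\alpha}W\|+\|r^{-\alpha}\nabla W\|+\|r^{1-\alpha}\nabla^2W\|.
\]
The elements of $V_\alpha$ are also required to satisfy $W=0$ on $\Gamma_0$ and $\partial W/\partial n=0$ on $\Gamma_1$. We write
\[
H=H_{-\delta},\qquad V=V_{-\delta}.
\]
The functions of $V$ may grow slightly at the origin, while those of $V_\delta$ decay. We have $V\subset H_\delta\subset H$, and the embedding of $V$ in $H$ is compact. Integration by parts gives
\begin{equation}\label{e4.1}
\|r^\delta\nabla g\|^2\le C\|r^{\delta-1}g\|\,\|g\|_V,\qquad\|r^{1+\delta}\nabla g\|^2\le C\|g\|_H\|g\|_V.
\end{equation}
For a vector function $W$ with first component $g$, we set $\m(W)=\int_\Omega g\,g_0\,dx$. Finally, $\chi=\chi(s)$ is a smooth function equal to $1$ for $s\le-2$ and to $0$ for $s\ge-1$.

\begin{lem}\label{l4.1}
If $\delta$ is small enough, then for $|\alpha|\le2\delta$ and $\Re\sigma\ge0$ the operator $\sigma-\Delta$ is an isomorphism from $V_\alpha$ onto $H_\alpha$, and
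\[
\|u\|_{V_\alpha}+|\sigma|\,\|u\|_{H_\alpha}\le C\|\sigma u-\Delta u\|_{H_\alpha}
\]
with $C$ independent of $\sigma$.
\end{lem}

\begin{proof}
Let first $\alpha=0$ and $f\in H_0$. Hardy's inequality $\|u/r\|\le C\|\nabla u\|$ holds for $u\in H^1(\Omega)$ vanishing on $\Gamma_0$. Hence there is a unique variational solution of $\sigma u-\Delta u=f$, and $\|u/r\|+\|\nabla u\|\le C\|rf\|$. The function $ru$ satisfies the same boundary conditions, and $\|(\sigma-\Delta)(ru)\|\le C\|rf\|$. Expanding in the eigenfunctions of the rectangle, we get $\|ru\|_{H^2(\Omega)}+|\sigma|\,\|ru\|\le C\|rf\|$. This settles the case $\alpha=0$. For small $\alpha$, we observe that $r^{-\alpha}\Delta r^\alpha-\Delta$ has norm $O(|\alpha|)$ from $V_0$ to $H_0$.
\end{proof}

\subsection{The steady problem}

\begin{lem}\label{l4.2}
Let $(A,\gamma)$ be equal to $(A_0,\gamma_*)$, or close to it and supercritical. Let $-k^2$, with $k\ge0$, be the eigenvalue of $\cJ$ in $\mathcal C_\delta$. Then $L$ maps $V$ onto $H$, and its kernel is spanned by $Z(\phi)\cos ks$. If $W\in V$ and $LW\in H_\delta$, then
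\begin{equation}\label{e4.2}
W=\chi(s)(c_1\cos ks+c_2\sin ks)Z(\phi)+w,\qquad w\in V_\delta,
\end{equation}
where $\sin ks$ is replaced by $s$ if $k=0$.
\end{lem}

\begin{proof}
By \eqref{e3.4}, the equation $LW=f$ reads $-\partial_s^2W+\cJ W=\tilde f$ in $\Sigma$, with the Neumann condition at $s=0$. Here $\tilde f$ acts on test functions by $\zeta\mapsto\int_\Omega A(\gamma)^{-1}f\cdot\zeta\,dx$. We extend $W$ and $\tilde f$ evenly to the strip $\R\times I$. Let $f\in H_\alpha$ with $\alpha=\pm\delta$. By Hardy's inequality and the conformal invariance of the Dirichlet integral, $e^{\pi\alpha|s|}\tilde f\in H^{-1}(\R\times I)$.

Let $E$ be the spectral projection of $\cJ$ onto $Z$, and write $W=\psi(s)Z+W^\perp$ with $EW^\perp=0$. The operator $(\cJ-z^2)^{-1}(1-E)$ is holomorphic for $|\Re z|\le\pi\delta$, and it is controlled for large $z$ by \eqref{e3.7}. We apply the Fourier transform in $s$. It shows that $-\partial_s^2+\cJ$, restricted to the kernel of $E$, is an isomorphism from $H_0^1$ onto $H^{-1}$ with each of the weights $e^{\pm\pi\delta s}$, and that the two inverses agree on their common domain. Taking sums and intersections, we get the same result for the weights $e^{\pm\pi\delta|s|}$. Thus $W^\perp$ exists, is unique, and $e^{-\pi\alpha s}W^\perp\in H^1(\Sigma)$.

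It remains to solve
\[
-\psi''-k^2\psi=f_0,\qquad\psi'(0)=0,\qquad\text{where }E\tilde f=f_0Z.
\]
The function $f_0$ is integrable on $(-1,0)$, and $e^{-\pi\alpha s}f_0\in L^2(-\infty,-1)$. We use the variation of constants formula and Young's inequality. If $\alpha=-\delta$ we integrate from $0$, and we find $e^{\pi\delta s}\psi\in H^1(-\infty,0)$ for every choice of $\psi(0)$. If $\alpha=\delta$ we integrate from $-\infty$, and we find that $\psi$ is the sum of a solution of the homogeneous equation and of a function in $e^{\pi\delta s}H^1(-\infty,0)$.

Finally, $A(\gamma)^{-1}L$ is equal to $-\Delta$ plus lower order terms. The bounds on the second derivatives follow from the $H^2$ estimate on dyadic annuli, with reflections at the sides of $\Omega$.
\end{proof}

\subsection{The resolvent estimate}
The kernel found in Lemma \ref{l4.2} persists at every frequency. We remove it by prescribing $\m(W)$.

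\begin{prop}\label{p4.1}
There are $\nu_0>0$, $C>0$ and a neighborhood $\mathcal U$ of $(A_0,\gamma_*)$ with the following property. For $(A,\gamma)\in\mathcal U$, $0\le\nu\le\nu_0$ and $\Re\sigma\ge0$, the map $(\sigma\Lambda+L,\m)$ is an isomorphism from $V$ onto $H\times\C$, and
\begin{equation}\label{e4.3}
\|W\|_V+|\sigma|\,\|\Lambda W\|_H\le C\big(\|\sigma\Lambda W+LW\|_H+(1+|\sigma|)\,|\m(W)|\big).
\end{equation}
\end{prop}

\begin{proof}
It suffices to prove \eqref{e4.3} for $(A,\gamma)=(A_0,\gamma_*)$ and $\m(W)=0$. Indeed, the case $\m(W)\ne0$ follows by subtracting a multiple of $(g_0,0,0)$, and \eqref{e4.3} is stable under small perturbations of $L:V\to H$. Also, for $(A_0,\gamma_*)$ and $\sigma=0$ the map is an isomorphism by Lemma \ref{l4.2}, since $\m(Z)\neq0$. The method of continuity then gives the isomorphism in general.

Let $a=a_*$. For $w=(g,p)$ we set
\[
\cM_\sigma w=\big(\sigma g-\Delta g-a\nabla\phi\cdot(\nabla p+ag\nabla\phi),\ \ -\Delta p-a\nabla\phi\cdot\nabla g\big).
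\]
This is the operator $A_0(\gamma_*)^{-1}(\sigma\Lambda+L)$ for $\nu=0$ and $q=0$. By Lemmas \ref{l4.1} and \ref{l4.2}, $(\cM_0,\m)$ is an isomorphism from $V$ onto $H\times\C$. In the first two steps we prove that
\begin{equation}\label{e4.4}
\|w\|_V+|\sigma|\,\|g\|_H\le C\|f\|_H\qquad\text{if }w\in V,\quad\cM_\sigma w=f,\quad\m(w)=0.
\end{equation}

\emph{Step 1: an energy estimate.} For $f=(f_1,f_2)\in H_\delta\subset L^1(\Omega)$, let $\cI(f)=\int_\Omega(f_1g_0-f_2p_0)\,dx$. Let $z_0=(g_0,p_0)$. Using \eqref{e3.6} and integrating by parts in $s$, we find
\begin{equation}\label{e4.5}
\cI(\cM_0\hat w)=0\ \text{ for }\hat w\in V_\delta,\qquad\cI\big(\cM_0(\chi sz_0)\big)=\int_I(g_0^2-p_0^2)\,d\phi\ne0.
\end{equation}
Let $w$ and $f$ be as in \eqref{e4.4}, and assume in this step that $f\in H_\delta$ and $\cI(f)=0$. We subtract from $w$ the element $(0,(-\Delta)^{-1}f_2)$ of $V_\delta$. This changes neither $g$ nor $\cI(f)$, and it multiplies $\|f\|_{H_\delta}$ at most by a constant. So we may assume that $f_2=0$.

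We have $\cM_0w=f-(\sigma g,0)\in H_\delta$ and $\cI(\cM_0w)=\cI(f)-\sigma\m(w)=0$. By \eqref{e4.2} and \eqref{e4.5}, the term in $s$ is absent, that is, $w=cz_0+\hat w$ with $\hat w=(\hat g,\hat p)\in V_\delta$. We multiply the first equation by $\bar g$ and integrate. Since $\cM_0z_0=0$ and $\cI(\cM_0\hat w)=0$, we get
\[
\sigma\|g\|^2+\int_\Sigma\Big(|\partial_s\hat g|^2+|\partial_\phi\hat g|^2-|\partial_s\hat p|^2-|\partial_\phi\hat p+a\hat g|^2\Big)ds\,d\phi=\int_\Omega f_1\bar g\,dx.
\]
Here we have also used the second equation. It says that $\hat p$ minimizes $\int_\Sigma(|\partial_sp|^2+|\partial_\phi p+a\hat g|^2)$ among the functions of $H^1(\Sigma)$ vanishing for $\phi=\pm\frac12$. We compare $\hat p$ with $T\hat g$. By Lemma \ref{l3.1}, the integral over $\Sigma$ is at least $\frac23\int_\Sigma|\partial_s\hat g|^2$. Since $\partial_s\hat g=\partial_sg$ and $\Re\sigma\ge0$, it follows that
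\begin{equation}\label{e4.6}
|\sigma|\,\|g\|^2+\int_\Sigma|\partial_sg|^2\,ds\,d\phi\le C\|f\|_{H_\delta}\|r^{\delta-1}g\|.
\end{equation}

Taking $f=0$, we see that $(\cM_\sigma,\m)$ is injective for $\sigma\ne0$. It is a compact perturbation of $(\cM_0,\m)$, hence an isomorphism. This proves \eqref{e4.4} for bounded $\sigma$.

From now on $\rho=|\sigma|^{-1/2}$ is small. Let $e^{\pi s_0}=\rho$. For $s\le s_0$ we have
\[
|g(s,\phi)|^2\le2\int_{s_0}^{s_0+1}|g(s',\phi)|^2ds'+2(1+s_0-s)\int_{-\infty}^0|\partial_sg(s',\phi)|^2ds'.
\]
We integrate this against $e^{2\pi\delta s}\,ds\,d\phi$, and we use $r^{\delta-1}\le C\rho^{\delta-1}$ for $s\ge s_0$. We find that $\|r^{\delta-1}g\|^2$ is at most $C\rho^{2\delta}$ times the left-hand side of \eqref{e4.6}. Therefore
\begin{equation}\label{e4.7}
\|r^{\delta-1}g\|\le C\rho^{2\delta}\|f\|_{H_\delta}.
\end{equation}

\emph{Step 2: general right-hand sides.} Let $\chi_\rho(x)=\chi_1(x/\rho)$, where $\chi_1$ is smooth, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. Let $b_\rho(x)=(b(x/\rho),0)$, where $b\ge0$ is a nonzero smooth function supported in $\{1<|x|<2,\ x_2>|x_1|\}$. Then $\m(b_\rho)=\cI(b_\rho)$ is comparable to $\rho^2$.

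For $f\in H$, let $w_f\in V$ solve $\cM_0w_f=f$, $\m(w_f)=0$. We set
\[
\cP f=\chi_\rho w_f-\frac{\m(\chi_\rho w_f)}{\m(b_\rho)}\,b_\rho,\qquad\cR f=f-\cM_\sigma\cP f.
\]
Then $\m(\cP f)=0$. Since $|\m(\chi_\rho w_f)|\le C\rho^{2-\delta}\|f\|_H$ and $\|b_\rho\|_V\le C\rho^\delta$, we have $\|\cP f\|_V\le C\|f\|_H$. As $\cP f$ is supported in $\{r\le2\rho\}$, we also have $\|\cR f\|_H\le C\|f\|_H$. On $\{r\le\rho\}$ we have $|\cR f|\le\rho^{-2}|w_f|$. Treating $r\le\rho$ and $r\ge\rho$ separately, we deduce that
\begin{equation}\label{e4.8}
\rho^{2\delta}\|\cR f\|_{H_\delta}\le C\|f\|_H,\qquad|\cI(\cR f)|\le C\big(\rho^\delta\|\cR f\|_{H_\delta}+\rho^{-\delta}\|\cR f\|_H\big)\le C\rho^{-\delta}\|f\|_H.
\end{equation}

We must still correct the value of $\cI$. For $\eta\in(0,1)$ let $e=\rho^{-\delta}b_{\eta\rho}/\cI(b_{\eta\rho})$, so that
\[
\cI(e)=\rho^{-\delta},\qquad\|e\|_H\le C\eta^\delta,\qquad\rho^{2\delta}\|e\|_{H_\delta}\le C\eta^{-\delta}.
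\]
By \eqref{e4.8} we can fix $\eta$, independently of $\rho$, so that $|\cI(e-\cR e)|\ge\frac12\rho^{-\delta}$. Then $\lambda=\cI(\cR f)/\cI(e-\cR e)$ satisfies $|\lambda|\le C\|f\|_H$.

Now let $w$ be as in \eqref{e4.4}. Step 1 applies to $w-\cP f-\lambda\cP e$, whose image under $\cM_\sigma$ is $\cR f-\lambda(e-\cR e)$. Hence \eqref{e4.7} and \eqref{e4.8} give $\|r^{\delta-1}g\|\le C\|f\|_H$. On the other hand, Lemma \ref{l4.1}, applied first to $p$ and then to $g$, yields
\[
\|w\|_V+|\sigma|\,\|g\|_H\le C\big(\|f\|_H+\|r^\delta\nabla g\|+\|r^{\delta-1}g\|\big).
\]
With the first inequality in \eqref{e4.1}, this proves \eqref{e4.4}.

\emph{Step 3: the complete operator.} Let $W=(g,p,q)$ satisfy $\sigma\Lambda W+LW=f$ and $\m(W)=0$. The third equation is $\nu\sigma q-\Delta q=f_3$, so that $\|q\|_V+|\nu\sigma|\,\|q\|_H\le C\|f\|_H$ by Lemma \ref{l4.1}. After multiplication by $A_0(\gamma_*)^{-1}$, the other two equations read
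\begin{equation}\label{e4.9}
\cM_\sigma(g,p)=\tilde f+\nu\sigma p\,(a\phi,-1),\qquad\|\tilde f\|_H\le C\|f\|_H.
\end{equation}
The second of them shows that $p=p_1+p_2$, where $(\nu\sigma-\Delta)p_1=\tilde f_2$ and $(\nu\sigma-\Delta)p_2=a\nabla\phi\cdot\nabla g$. We have $|\nu\sigma|\,\|p_1\|_H\le C\|f\|_H$. For $p_2$ we use the inequality $\tau^{2-\delta}\le1+\tau^2$ with $\tau=|\nu\sigma|^{1/2}r$, then Lemma \ref{l4.1} with $\alpha=-2\delta$, and finally \eqref{e4.1}:
\begin{align*}
|\nu\sigma|\,\|p_2\|_H&\le|\nu\sigma|^{\delta/2}\big(\|p_2\|_{V_{-2\delta}}+|\nu\sigma|\,\|p_2\|_{H_{-2\delta}}\big)\le C|\nu\sigma|^{\delta/2}\|r^{2\delta}\nabla g\|\\
&\le C\nu^{\delta/2}\big(\|r^\delta\nabla g\|+|\sigma|^{1/2}\|r^{1+\delta}\nabla g\|\big)\le C\nu^{\delta/2}\big(\|g\|_V+|\sigma|\,\|g\|_H\big).
\end{align*}
We apply \eqref{e4.4} to \eqref{e4.9}. For small $\nu$ the last term is absorbed, and \eqref{e4.3} follows.
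\end{proof}

\subsection{The evolution problem}
For a Hilbert space $X$, let $L^2_{ul}(X)$ be the space with norm $\sup_{\tau\in\R}\|f\|_{L^2(\tau,\tau+1;X)}$. We set
\[
\cX=\{W\in L^2_{ul}(V):\ \partial_tW\in L^2_{ul}(H)\}.
\]
Since $\big|\frac d{dt}\|r^\delta W\|^2\big|\le2\|W\|_V\|\partial_tW\|_H$ and $\delta<\frac12$, we have
\begin{equation}\label{e4.10}
\sup_t\|W(t)\|_{H_\delta}\le C\sup_t\|r^\delta W(t)\|\le C\|W\|_\cX.
\end{equation}
From now on $\nu$ is fixed, and the constants may depend on it.

\begin{prop}\label{p4.2}
Let $(A,\gamma)\in\mathcal U$ and $0<\nu\le\nu_0$. For $f\in L^2_{ul}(H)$ and $\beta\in C_b^1(\R)$, the problem
\[
\Lambda\partial_tW+LW=f,\qquad\m(W)=\beta,\qquad t\in\R,
\]
has a unique solution $W=\mathcal S(f,\beta)$ in $\cX$, and $\|W\|_\cX\le C(\|f\|_{L^2_{ul}(H)}+\|\beta\|_{C^1})$. The operator $\mathcal S$ is causal: if $f$ and $\beta$ vanish for $t\le t_0$, then so does $W$. The same holds, as does Proposition \ref{p4.1}, if a sufficiently small operator from $V$ to $H$ is added to $L$.
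\end{prop}

\begin{proof}
If $f\in L^2(\R;H)$ and $\beta\in H^1(\R)$, then Proposition \ref{p4.1} and Plancherel's theorem give a unique solution in $L^2(\R;V)\cap H^1(\R;H)$. The inverse of $(\sigma\Lambda+L,\m)$ is holomorphic and satisfies \eqref{e4.3} in the right half-plane, so the Paley-Wiener theorem gives causality.

In general, let $\zeta(t)=1/\cosh(\eta(t-\tau))$. The function $\zeta W$ must solve the same problem with data $(\zeta f,\zeta\beta)$ and with the additional term $-(\zeta'/\zeta)\Lambda\zeta W$. Since $|\zeta'/\zeta|\le\eta$, this problem is uniquely solved by a Neumann series of causal operators if $\eta$ is small. The weights for different $\tau$ are equivalent, so $W$ does not depend on $\tau$. The estimate is uniform in $\tau$, which gives the bound in $\cX$. The last assertion follows from the stability of \eqref{e4.3}.
\end{proof}

\section{The Chemistry System}\label{s5}

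\subsection{Choice of the parameters}\label{ss5.1}
We first fix $a>a_*$ such that $(A_0,\gamma_a)$ is supercritical and interior to $\mathcal U$. We then take any sufficiently small $\eps$, with $\eps^3\le\nu_0$, and we define $\gamma$ by
\[
A_\eps(\gamma)\gamma'=(a,0,a),\qquad\gamma(0)=0.
\]
The pair $(A_\eps,\gamma)$ is again supercritical and interior to $\mathcal U$. The inlet compositions $Y^\pm$ are those corresponding to $U=\gamma(\pm\frac12)$, so that $Y_i^\pm=\frac14+O(\eps)$.

Next we allow $M_i$, $d_{ij}/\mu$ and $Y^\pm$ to vary in a small neighborhood of these values. Since $0$ is not an eigenvalue of $\cJ$, the implicit function theorem provides a profile joining the new inlet values, and the new pair is still supercritical and in $\mathcal U$. The constants below are uniform on this neighborhood and independent of $\mu$. We take $\mu$ small at the end. The set $\mathcal O$ is the union over $\eps$ of the open sets obtained in this way.

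We write $U=\gamma(\phi)+W$. Equation \eqref{e3.3} becomes $\Lambda\partial_tW+LW+\cN(W)=0$, with homogeneous boundary conditions, where
\[
\cN(W)=\mathcal F(\gamma+W)-LW+\mu R[W],\qquad R[W]=R\big(x,\gamma+W,\nabla(\gamma+W)\big).
\]
The map $\cN$ is not defined on $V$, whose elements may be unbounded. We therefore introduce the space $B$ of the functions satisfying the same boundary conditions and such that
\[
\|W\|_B=\sup_{\rho>0}\big\|\,|W|/r+|\nabla W|+r|\nabla^2W|\,\big\|_{L^2(\{\rho<r<4\rho\})}<\infty.
\]
We have $V_\delta\subset B\subset V\cap L^\infty(\Omega)$. In dimension two $H^2\subset L^\infty\cap W^{1,4}$, so that $\mathcal F$ is a smooth map from $H^2$ to $L^2$ near $\gamma$, uniformly on the rescaled dyadic annuli. Summing over these annuli, we find, for $W$ and $\widetilde W$ small in $B$ and $\alpha=\pm\delta$,
\begin{equation}\label{e5.1}
\begin{gathered}
\|\cN(W)-\cN(\widetilde W)\|_{H_\alpha}\le C\big(\mu+\|W\|_B+\|\widetilde W\|_B\big)\|W-\widetilde W\|_{V_\alpha},\\
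\|R[W]\|_{H_\delta}\le C.
\end{gathered}
\end{equation}

\subsection{Bounded steady solutions}\label{ss5.2}
Proposition \ref{p4.2} gives no bound in $B$. We obtain one from the steady problem, by replacing the oscillating modes in \eqref{e4.2} with exact nonlinear oscillations.

\begin{lem}\label{l5.1}
For small $\tau\ge0$ there are a number $\kappa(\tau)=k+O(\tau)$ and a function $\Xi_\tau(\xi,\phi)$, $2\pi$-periodic in $\xi$ and vanishing for $\phi=\pm\frac12$, such that
\[
\Xi_\tau=\tau Z(\phi)\cos\xi+O(\tau^2)\ \text{ in }C^2,\qquad\mathcal F\big(\gamma(\phi)+\Xi_\tau(\kappa(\tau)s+\vartheta,\phi)\big)=0\ \text{ for all }\vartheta\in\R.
\]
They depend continuously on $\tau$.
\end{lem}

\begin{proof}
By conformal invariance, we have to solve
\[
\kappa^2\partial_\xi(A(U)\partial_\xi U)+\partial_\phi(A(U)\partial_\phi U)=0,\qquad U=\gamma+\Xi.
\]
We work with functions which are even and $2\pi$-periodic in $\xi$. The left-hand side is a smooth map of $(\kappa,\Xi)\in\R\times C^{2,1/2}$ into $C^{0,1/2}$, and it vanishes for $\Xi=0$. Its derivative there is $A(\gamma)(\kappa^2\partial_\xi^2-\cJ)$, a Fredholm operator of index zero.

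Let $\kappa=k$. The only eigenvalue of $\cJ$ in $(-\infty,0]$ is $-k^2\ne0$, so the kernel is spanned by $Z\cos\xi$. The derivative of the operator with respect to $\kappa$ maps this function to $-2kA(\gamma)Z\cos\xi$. This is not in the range, because the eigenvalue is algebraically simple. These are the hypotheses of the theorem of Crandall and Rabinowitz \cite[Theorem 1.7]{CR71}. It gives a smooth curve of solutions through $(k,0)$, along which $\Xi$ is tangent to the kernel.
\end{proof}

\begin{prop}\label{p5.1}
If $f\in H_\delta$, $\beta\in\R$ and $\varrho=\mu+\|f\|_{H_\delta}+|\beta|$ is small enough, the problem
\[
LW+\cN(W)=f,\qquad\m(W)=\beta
\]
has a solution $W=\mathcal E(f,\beta)$ with $\|W\|_B\le C\varrho$. It is unique in a fixed small ball of $B$, and
\begin{equation}\label{e5.2}
\|\mathcal E(f,\beta)-\mathcal E(\tilde f,\tilde\beta)\|_V\le C\big(\|f-\tilde f\|_H+|\beta-\tilde\beta|\big).
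\end{equation}
\end{prop}

\begin{proof}
Uniqueness and \eqref{e5.2} follow from \eqref{e4.3} with $\sigma=0$ and from \eqref{e5.1} with $\alpha=-\delta$.

To prove existence we set, for small $c=\tau e^{i\vartheta}\in\C$,
\[
S_c=\chi(s)\,\Xi_\tau(\kappa(\tau)s+\vartheta,\phi),\qquad S_c^0=\chi(s)\Re(ce^{iks})Z(\phi).
\]
Then $\|S_c\|_B\le C|c|$. The difference $S_c-S_c^0$ and its first two derivatives in $(s,\phi)$ are $O(|c|^2(1+|s|))$. Hence $\m(S_c-S_c^0)=O(|c|^2)$. By Lemma \ref{l5.1}, the function $D_c=\mathcal F(\gamma+S_c)-LS_c^0$ is supported in $\{-2\le s\le-1\}$, and so $\|D_c\|_{H_\delta}\le C|c|^2$.

We look for $W=S_c+w$ with $w\in V_\delta$ real. The equations become
\begin{equation}\label{e5.3}
\begin{split}
L(S_c^0+w)&=f-D_c-\mu R[S_c]-\big(\cN(S_c+w)-\cN(S_c)\big),\\
\m(S_c^0+w)&=\beta-\m(S_c-S_c^0).
\end{split}
\end{equation}
By Lemma \ref{l4.2} and Proposition \ref{p4.1}, the left-hand side is a real linear isomorphism from $\C\times V_\delta$ onto $H_\delta\times\R$. Thus \eqref{e5.3} is a fixed point equation for $(c,w)$. If $|c|+\|w\|_{V_\delta}\le\rho$, then by \eqref{e5.1} the right-hand side has norm at most $C(\varrho+\mu\rho+\rho^2)$. So the ball of radius $\rho=C'\varrho$ is mapped into itself, for a suitable $C'$ and small $\varrho$.

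This ball is convex, and it is compact and metrizable for the weak topology. If $c_n\to c$ and $w_n\rightharpoonup w$ in the ball, the right-hand sides are bounded in $H_\delta\times\R$ and converge in the sense of distributions, by Rellich's theorem. The map is therefore weakly continuous, and the Schauder-Tychonoff theorem gives a fixed point.
\end{proof}

\subsection{Proof of Theorem \ref{t2.1}}\label{ss5.3}
We include a source term, which will be used for Theorem \ref{t2.2}.

\begin{prop}\label{p5.2}
If $\varrho=\mu+\|f\|_{W^{1,\infty}(\R;H_\delta)}+\|\beta\|_{C^2}$ is small enough, the problem
\begin{equation}\label{e5.4}
\Lambda\partial_tW+LW+\cN(W)=f,\qquad\m(W)=\beta,\qquad t\in\R,
\end{equation}
has a solution with $\|W\|_\cX+\|\partial_tW\|_\cX+\sup_t\|W(t)\|_B\le C\varrho$. It is unique among the elements of $\cX$ with values in a fixed small ball of $B$. The map $(f,\beta)\mapsto W$ is causal, and it is Lipschitz continuous from $L^2_{ul}(H)\times C_b^1$ into $\cX$.
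\end{prop}

\begin{proof}
For small $\rho\ge\varrho$ we consider the closed subset of $\cX$
\[
\mathcal K=\big\{W:\ \|W\|_\cX\le\rho,\quad\|W(\cdot+\tau)-W\|_\cX\le\rho|\tau|\ \text{ for all }\tau\in\R\big\}.
\]
If $W\in\mathcal K$ then $\|\partial_tW\|_\cX\le\rho$, and \eqref{e4.10} gives $\|\partial_tW(t)\|_{H_\delta}\le C\rho$ for all $t$. We may therefore define
\[
\widehat W(t)=\mathcal E\big(f(t)-\Lambda\partial_tW(t),\beta(t)\big),\qquad\mathcal TW=\mathcal S\big(f-\cN(\widehat W),\beta\big),
\]
and we have $\|\widehat W(t)\|_B\le C\rho$.

By \eqref{e5.1} and \eqref{e5.2}, on the arguments that occur here, $\cN\circ\mathcal E$ is Lipschitz continuous from $H\times\R$ to $H$ with constant $C\rho$. Its value at $(0,0)$ is $O(\mu)$. Since $\mathcal S$ commutes with translations, Proposition \ref{p4.2} gives, for $W,W_1,W_2\in\mathcal K$,
\begin{gather*}
\|\mathcal TW\|_\cX\le C(\varrho+\rho^2),\qquad\|(\mathcal TW)(\cdot+\tau)-\mathcal TW\|_\cX\le C(\varrho+\rho^2)|\tau|,\\
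\|\mathcal TW_1-\mathcal TW_2\|_\cX\le C\rho\|W_1-W_2\|_\cX.
\end{gather*}
For $\rho=2C\varrho$ and small $\varrho$, the map $\mathcal T$ is a contraction of $\mathcal K$. Its fixed point satisfies
\[
LW=f-\Lambda\partial_tW-\cN(\widehat W)=L\widehat W,\qquad\m(W)=\beta=\m(\widehat W).
\]
Since $(L,\m)$ is injective on $V$, we have $W=\widehat W$. Thus $W$ is bounded in $B$ and solves \eqref{e5.4}.

Two solutions with values in a small ball of $B$ satisfy
\[
W_1-W_2=\mathcal S\big(f_1-f_2-\cN(W_1)+\cN(W_2),\ \beta_1-\beta_2\big).
\]
By \eqref{e5.1} the nonlinear term can be absorbed, which gives uniqueness and the Lipschitz bound. If the data agree for $t\le t_0$, the causality of $\mathcal S$ allows us to make the same estimate on $(-\infty,t_0]$, and so $W_1=W_2$ there.
\end{proof}

We now fix $\mu$ small and take $f=0$. The function $U=\gamma(\phi)+W$ solves \eqref{e3.3} almost everywhere and satisfies the boundary conditions. Let $Y$ be the corresponding mass fractions. Since $U$ stays close to the range of $\gamma$, we have $Y_i=\frac14+O(\eps)\ge\frac18$. The bounds on $W$ in $L^\infty(\R;B)$ and in $H^1_{loc}(\R;V)$ give the rest of (i), as well as the regularity required of a solution.

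Equation \eqref{e2.5} clearly holds if $z$ vanishes near the origin. A general test function satisfies $|z|\le C|x|$, so the cut-off functions $(1-\chi_\rho)z$ are uniformly Lipschitz. Since $\nabla Y$ is integrable, we can let $\rho\to0$. Hence $Y$ is a complete solution.

Finally $Y_1-Y_2=\eps g/2$, where $g$ is the first component of $U$. So $\m(W)=\beta$ is \eqref{e2.6}, after rescaling $\beta$ and the time by constant factors. Properties (ii) and (iii) follow from the causality and the uniqueness in Proposition \ref{p5.2}. This proves Theorem \ref{t2.1}.

\subsection{Proof of Theorem \ref{t2.2}}\label{ss5.4}
(i) The first assertion follows from \eqref{e2.6} and Theorem \ref{t2.1}(ii), by changing $\beta$ for $t>t_0$.

For the second, let $\overline W$ correspond to $\overline Y$ and $\overline W+W_0$ to $\overline Y+\tau y$. The function $\overline W$ is smooth in $\Omega$ by elliptic regularity. Let $\zeta\in C_c^\infty(\R)$ be equal to $1$ near $0$, and set
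\[
W_1=-\Lambda^{-1}\big(LW_0+\cN(\overline W+W_0)-\cN(\overline W)\big),\qquad W^*=\overline W+\zeta(t)(W_0+tW_1).
\]
Then $W^*$ solves \eqref{e5.4} with smooth, compactly supported data $(f^*,\beta^*)$ of size $O(\tau)$, and $f^*(0)=0$. Let $f=f^*$ for $t\le0$ and $f=0$ for $t\ge0$; this function is Lipschitz continuous in $t$. Let $\beta$ be any small $C^2$ function equal to $\beta^*$ for $t\le0$. By Proposition \ref{p5.2}, the solution with data $(f,\beta)$ coincides with $W^*$ for $t\le0$. For $t\ge0$ it therefore solves the original equations with initial value $\overline W+W_0$. Different choices of $\beta$ give different solutions.

(ii) Let $m\ge1$. For small $c\in\C^m$, let $W^c$ be the solution of \eqref{e5.4} with $f=0$ and
\[
\beta_c(t)=\Re\sum_{j=1}^mc_je^{ijt}.
\]
The map $c\mapsto W^c$ is Lipschitz continuous into $\cX$. By \eqref{e4.10} and the uniform $L^\infty$ bound, $c\mapsto W^c(0)$ is continuous into $L^2(\Omega)$. It suffices to show that this map is injective on some closed ball centered at $0$.

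If not, there are $c_n\ne c_n'$, both tending to $0$, with $W^{c_n}(0)=W^{c_n'}(0)$. We may assume that $(c_n-c_n')/|c_n-c_n'|$ tends to a unit vector $e$. The functions
\[
y_n=\frac{W^{c_n}-W^{c_n'}}{|c_n-c_n'|}
\]
are bounded in $\cX$. A subsequence converges weakly on bounded time intervals to some $y\in\cX$, with $y(0)=0$ and $\m(y)=\beta_e$.

On $\Omega'=\Omega\cap\{|x|>\rho\}$ the map $\cN$ is smooth from $H^2$ to $L^2$. Hence
\[
\frac{\cN(W^{c_n})-\cN(W^{c_n'})}{|c_n-c_n'|}-\cN'(\overline W)y_n=O(|c_n|+|c_n'|)\quad\text{in }L^1_{loc}(\R;L^2(\Omega')).
\]
It follows that $\Lambda\partial_ty+\overline Ly=0$, where $\overline L=L+\cN'(\overline W)$. By \eqref{e5.1}, $\cN'(\overline W)$ has norm $O(\mu)$ from $V$ to $H$, so Propositions \ref{p4.1} and \ref{p4.2} apply to $\overline L$. Thus there are $K_j\in V$ with
\[
ij\Lambda K_j+\overline LK_j=0,\qquad\m(K_j)=1,
\]
and, by uniqueness, $y(t)=\Re\sum_je_je^{ijt}K_j$.

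The $K_j$ and their complex conjugates are eigenvectors of $\Lambda^{-1}\overline L$ for $2m$ distinct eigenvalues. They are therefore linearly independent, and $y(0)\ne0$. This contradiction shows that $\mathcal A$ contains a ball of dimension $2m$, and it concludes the proof of Theorem \ref{t2.2}.

\section{The Full System}\label{s6}

In \cite{MT15}, equations \eqref{e2.1} are coupled with
\begin{equation}\label{e6.1}
\begin{split}
&\partial_t\bv+(\bv\cdot\nabla)\bv-Pr\,\Delta\bv+\nabla p_f=\sigma_0\theta\,\mathbf e_2,\qquad\operatorname{div}\bv=0,\\
&\partial_t\theta+\bv\cdot\nabla\theta-\Delta\theta=-\sum_ih_i\omega_i(\theta,Y),
\end{split}
\end{equation}
where $p_f$ is the pressure and $Pr$, $\sigma_0$, $h_i$ are positive constants. The velocity is equal to $\mathbf e_2$ at the bottom and at the top of the channel, and it satisfies slip conditions on the sides. The temperature satisfies $\theta=0$ on $\Gamma_0$ and $\partial\theta/\partial n=0$ on $\Gamma_1$.

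Assume that the functions $\omega_i(0,\cdot)$ are smooth with zero sum, and that no heat is released at the inlet temperature:
\[
\sum_ih_i\omega_i(0,Y)=0\quad\text{for all }Y.
\]
This holds for all kinetics whose rates vanish at $\theta=0$. Then $\bv=\mathbf e_2$, $\theta=0$, $p_f=0$ solve \eqref{e6.1} whatever $Y$ is, and \eqref{e2.4} is satisfied. The triples $(\mathbf e_2,0,Y^\beta)$ are therefore complete solutions of the coupled system. Consequently, for parameters in $\mathcal O$, uniqueness fails for \eqref{e2.1}-\eqref{e2.3}, \eqref{e6.1}, and the attractor of this system has infinite dimension.

The same conclusions hold in a three-dimensional channel whose inlet is divided into two halves. It suffices to take solutions independent of the third variable.

\end{document}
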